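# A direct proof of Nikiforov's walk inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikiforov proved that the spectral radius $\mu$, the clique number $\omega$ and the walk counts $w_r$ of a graph satisfy $w_{q+r}/w_q\le\mu^r\le(1-1/\omega)w_r$ for all $r\ge1$ and odd $q\ge1$. We prove the upper bound from first principles, with one greedy partition and one weighted sum. The proof uses no Motzkin–Straus or Turán-type theorem, no limit, no entropy and no case distinction. The extremal graphs can be read off from it. We also include the lower bound and its equality case.

## 1. The theorem and its known proofs

Let $G$ be a finite simple graph with vertex set $V$, adjacency matrix $A$, largest eigenvalue $\mu$ and clique number $\omega$. We assume that $G$ has an edge, since otherwise the bounds are trivial or undefined.

An *$r$-walk* is a sequence of $r$ vertices in which consecutive vertices are adjacent. There are $(A^{r-1})_{uv}$ such walks from $u$ to $v$, and $w_r=\mathbf 1^{\mathsf T}A^{r-1}\mathbf 1$ in all.

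**Theorem (Nikiforov [1]).** *For all integers $r\ge1$ and all odd $q\ge1$,*
$$\frac{w_{q+r}}{w_q}\ \le\ \mu^r\ \le\ \Bigl(1-\frac1\omega\Bigr)w_r .$$

The lower bound is a one-line consequence of the spectral theorem. The difficulty lies in the upper bound. It contains Wilf's inequality [4] ($r=1$), Nikiforov's inequality $\mu^2\le 2(1-1/\omega)e(G)$ [2] ($r=2$), and the concise form of Turán's theorem.

### Previous proofs

I know of four approaches to the upper bound for general $r$. Each starts from a separate Turán-type theorem and then transfers it to walks.

1. **Nikiforov [1]** applies the Motzkin–Straus theorem [5] to get $w_{2r}\le(1-1/\omega)w_r^2$. He iterates this and lets the walk length tend to infinity; see also [3]. His equality analysis uses a second limit, the equality cases of the Motzkin–Straus and Turán theorems, and Smith's theorem on graphs with one positive eigenvalue.
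2. **Chao and Yu [6]** prove an entropic Turán theorem and combine it with an entropy formula for $\mu$.
3. **Liu, Sun, Wang and Wu [7]** combine the weighted spectral Turán theorem of Liu and Ning [8] with an entropy-type estimate for a Markov chain built from the Perron vector.
4. **Li [9]** computes the entropy of that chain to get $\mu^r\le w_r\sum_{u,v}A_{uv}y_u^2y_v^2$, where $y$ is the unit Perron vector. He then applies the Motzkin–Straus theorem.

The papers [6], [7] and [9] also give extensions, respectively to trees, local clique numbers and colour-critical graphs. These are not treated here.

### What is new

Section 2 proves the upper bound without a Turán-type input or a transfer argument. It has two steps.

The first step is a known construction: Erdős's greedy partition [10], weighted by the Perron vector. Guiduli [11] used it to bound $\mu$ in terms of the number of vertices; see [12, Section 2].

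The second step is, to my knowledge, new. We sum the eigenvalue equations over the classes of the partition, with multipliers chosen so that the linear error of each walk cancels that of its reverse. What remains is the inequality $-2ab\le a^2+b^2$.

The same calculation determines the extremal graphs without any outside classification (Section 3). It also proves slightly more than the theorem, since $\omega$ can be replaced by the size of one explicit greedy clique.

Section 4 treats the lower bound for completeness. It condenses known arguments, and I claim no new idea there.

### Prerequisites

We use only the spectral theorem and two standard facts: $\mu$ has a nonnegative eigenvector, and every eigenvalue $\lambda$ of $A$ satisfies $|\lambda|\le\mu$. Both follow from Rayleigh's principle and $|y^{\mathsf T}Ay|\le|y|^{\mathsf T}A|y|$.

We write $N(v)$ for the neighbourhood of $v$, and $x(S)=\sum_{v\in S}x_v$.

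## 2. Proof of the upper bound

Take $x\ge0$ with $Ax=\mu x$ and $x(V)=1$.

**Step 1: partition.** For $i=1,2,\dots$, choose a remaining vertex $v_i$ with the largest $x$-value. Remove the set $V_i$ of all remaining vertices not adjacent to $v_i$, including $v_i$ itself. This produces a partition $V_1,\dots,V_k$ of $V$ and a clique $v_1,\dots,v_k$, so $k\le\omega$. Also $k\ge2$, because $x(N(v_1))=\mu x_{v_1}>0$.

Put
$$\theta=1-\frac1k\ge\frac12,\qquad t_i=x(V_i)-\frac1k,\qquad T=\sum_i t_i^2 .$$
Then $\sum_i t_i=0$, and every $v\in V_i$ satisfies
$$\mu x_v\le\mu x_{v_i}=x(N(v_i))\le1-x(V_i)=\theta-t_i. \tag{1}$$

**Step 2: sum.** Let $W_{ij}$ be the number of $r$-walks that start in $V_i$ and end in $V_j$. Reversing walks gives $W_{ij}=W_{ji}$. Sum the identity $\mu^rx=A^{r-1}(\mu x)$ over $V_i$ and apply (1):
$$\mu^r\Bigl(\frac1k+t_i\Bigr)=\sum_{u\in V_i}\sum_{v\in V}(A^{r-1})_{uv}\,\mu x_v\le\sum_jW_{ij}(\theta-t_j). \tag{2}$$

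Multiply (2) by $\theta+t_i\ge x(V_i)\ge0$ and sum over $i$. Since $\sum_i t_i=0$, the left side becomes $\mu^r(\theta+T)$, and
$$
\begin{aligned}
\mu^r(\theta+T)&\le\sum_{i,j}W_{ij}(\theta+t_i)(\theta-t_j)=\sum_{i,j}W_{ij}(\theta^2-t_it_j)\\
&\le w_r\Bigl(\theta^2+\frac T2\Bigr)\le\theta\,w_r\,(\theta+T).
\end{aligned}\tag{3}
$$
The equality in (3) uses $W_{ij}=W_{ji}$. The next inequality uses $-t_it_j\le(t_i^2+t_j^2)/2\le T/2$ for $i\ne j$, and $-t_i^2\le T/2$. The last uses $\theta\ge1/2$.

Dividing by $\theta+T$ gives
$$\mu^r\le\Bigl(1-\frac1k\Bigr)w_r\le\Bigl(1-\frac1\omega\Bigr)w_r. \qquad\blacksquare$$

*Remark.* The clique in Step 1 does not depend on $r$. So one greedy pass through the vertices, in decreasing order of $x$, finds a clique of size at least $w_r/(w_r-\mu^r)$ for every $r$ at once.

## 3. Equality in the upper bound

If $r\ge2$, isolated vertices affect none of $\mu$, $\omega$ and $w_r$, so we may delete them.

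**Proposition 1 (cf. [1]).** *If $r\ge2$, assume that $G$ has no isolated vertices. Then $\mu^r=(1-1/\omega)w_r$ if and only if either $G$ is a regular complete $\omega$-partite graph, or $r$ is even and $G$ is a complete bipartite graph.*

*Proof.* A regular complete $\omega$-partite graph of order $n$ has $\mu=(1-1/\omega)n$ and $w_r=n\mu^{r-1}$. For even $r$, the graph $K_{a,b}$ has $w_r=2(ab)^{r/2}=2\mu^r$. So these graphs give equality.

Conversely, suppose that equality holds. Every vertex is the end of some $r$-walk. Hence $G$ is connected, for otherwise a component with spectral radius $\mu$ would have fewer $r$-walks and would violate the bound. It follows that $x>0$, because $x_v=0$ forces $x=0$ on $N(v)$.

In Section 2 we must have $k=\omega$ and equality throughout (3). The multipliers $\theta+t_i$ are positive, so equality holds in (2) for every $i$, and hence in (1) for every $v$:
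$$x(N(v))=\mu x_v=x(V\setminus V_i)\qquad(v\in V_i). \tag{4}$$

Since $N(v_j)\subseteq V\setminus V_j$ and $x>0$, (4) gives $N(v_j)=V\setminus V_j$ for every $j$. An edge inside $V_i$, together with the vertices $v_j$ for $j\ne i$, would then form a clique of size $\omega+1$. So each $V_i$ is independent, and (4) gives $N(v)=V\setminus V_i$ for all $v\in V_i$. Thus $G$ is complete $\omega$-partite.

If $T=0$, then $x$ is constant by (4), so $G$ is regular.

If $T>0$, equality in the last step of (3) gives $\theta=1/2$, so $k=2$. Equality in the preceding step gives $W_{11}=W_{22}=0$, because $-t_i^2<T/2$. So every $r$-walk has its ends on opposite sides of the bipartition, and $r$ is even. $\blacksquare$

## 4. The lower bound and its equality case

Write $\mathbf 1=\sum_\lambda p_\lambda$, where $\lambda$ runs over the distinct eigenvalues of $A$ and $Ap_\lambda=\lambda p_\lambda$. Since $q-1$ is even and $|\lambda|\le\mu$, we have, as in [1],
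$$\mu^rw_q-w_{q+r}=\sum_\lambda\lambda^{q-1}(\mu^r-\lambda^r)\,\|p_\lambda\|^2\ \ge\ 0, \tag{5}$$
where $0^0=1$. This completes the proof of the Theorem.

For the equality case, define a vector $z$ as follows. If $q=1$, put $z=\mathbf 1$. If $q>1$, delete the isolated vertices, which do not affect (5), and put $z=A\mathbf 1$. In both cases $z>0$. Let
$$\rho(v)=(Az)_v/z_v .$$
Thus $\rho(v)$ is the degree of $v$ if $q=1$, and the average degree of the neighbours of $v$ if $q>1$.

**Proposition 2 (cf. [1]).** *We have $w_{q+r}=\mu^rw_q$ if and only if every component $H$ has spectral radius $\mu$ and satisfies one of the following:*

- *(a) $\rho$ is constant on $H$;*
- *(b) $r$ is even, $H$ is bipartite, and $\rho$ is constant on each side.*

In the terminology of [1], (a) means that $H$ is regular ($q=1$) or pseudo-regular ($q>1$). The graphs in (b) are called semiregular or pseudo-semiregular, respectively.

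*Proof.* Let $s=1$ if $r$ is odd and $s=2$ if $r$ is even. For real $\lambda$, the equations $\lambda^r=\mu^r$ and $\lambda^s=\mu^s$ are equivalent. So all terms of (5) vanish if and only if
$$A^sz=\mu^sz.$$

Consider this equation on a component $H$. A positive eigenvector of $A(H)^s$ must have eigenvalue $\mu(H)^s$, since it is not orthogonal to a nonnegative eigenvector for $\mu(H)$. So the equation holds on $H$ if and only if $\mu(H)=\mu$ and $(A^sz)_v/z_v$ is constant on $H$. For $s=1$, this constancy is (a).

Now let $s=2$ and $\mu(H)=\mu$. Then $H$ has an edge, $\rho>0$ on $H$, and
$$\frac{(A^2z)_v}{z_v}=\rho(v)\cdot\frac{\sum_{u\in N(v)}\rho(u)z_u}{\sum_{u\in N(v)}z_u}. \tag{6}$$
This is constant under (a) or (b).

For the converse we use an argument of Favaron, Mahéo and Saclé [13], as in [1]. Suppose that (6) is a constant $c$, and let $\alpha$ and $\beta$ be the minimum and maximum of $\rho$ on $H$. A vertex with $\rho=\alpha$ gives $c\le\alpha\beta$, and a vertex with $\rho=\beta$ gives $c\ge\alpha\beta$. Hence $c=\alpha\beta$. By (6), all neighbours of a vertex with $\rho=\alpha$ have $\rho=\beta$, and vice versa. Since $H$ is connected, this gives (a) if $\alpha=\beta$ and (b) otherwise. $\blacksquare$
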